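\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Melting of neutral CFL matter and a critical diquark coupling\\
in the Renormalization Group consistent NJL model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the analytic solution of the renormalization-group (RG)-consistent NJL model in the minimal scheme from symmetric massless matter to neutral matter with dynamical quark masses. We derive the exact pair susceptibility for unequal masses and chemical potentials, and from it all three melting temperatures of the color-flavor locked (CFL) phase at order $M_s^2$, with controlled errors. At high density the CFL phase melts through a dSC phase if and only if the diquark coupling is below $G_*=\pi^2/[4\Lambda'^2(1-\frac43e^{2\gamma_E-3})]\approx1.70\,G_S$. Otherwise it melts through a uSC phase, contrary to the current expectation. For symmetric massless matter we prove, under explicit conditions, that equal gaps give the global minimum and that sound is causal throughout the CFL phase.
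\end{abstract}

\section*{Introduction}
The three-flavor Nambu--Jona-Lasinio (NJL) model determines quark masses and pairing gaps together, which makes it a common tool for neutral color-superconducting matter \cite{Ruester}. At high density its ground state is the color-flavor locked (CFL) phase, with $ud$, $us$ and $ds$ pairs. On heating, the three condensates vanish one after another. The system first enters either a dSC phase ($ud$ and $ds$ pairs) or a uSC phase ($ud$ and $us$ pairs), then the 2SC phase ($ud$ pairs), and finally unpaired matter.

A conventional momentum cutoff $\Lambda'$ distorts this picture in four ways: (i) the gaps fall at large quark chemical potential $\mu$, (ii) sound becomes acausal, (iii) the critical temperature $T_c$ falls with $\mu$, and (iv) a uSC phase appears where Ginzburg--Landau (GL) theory predicts dSC \cite{Iida}. Building on Ref.~\cite{Braun}, Gholami, Hofmann and Buballa showed numerically, for a standard parameter set, that a renormalization group (RG) consistent treatment removes all four \cite{GHB1,GHB2}. For massless quarks with equal gaps, Ref.~\cite{GHB2} also gives the $T=0$ gap equation, $T_c(\mu)$ and the large-$\mu$ speed of sound analytically. Related closed forms are known for two flavors \cite{QMD,Khunjua}.

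For (iv), the analytic understanding rests on weak-coupling GL theory. The dSC and uSC phases can meet at a doubly critical point \cite{FKR}, and the GL expansion to order $M_s^4$ \cite{AK}, in the form used in Ref.~\cite{GHB3}, predicts dSC for
\begin{equation}\label{eq:old}
M_s^2<\frac{32\pi^2}{21\zeta(3)}\,T_c^2\ln\frac{\mu}{T_c}.
\end{equation}
Recently, Ref.~\cite{GHB3} located such a point numerically in the RG-consistent model. It also inferred from Eq.~\eqref{eq:old} that dSC occurs at high density for any choice of parameters.

In this work we solve the melting problem within the RG-consistent model itself. The logarithm in Eq.~\eqref{eq:old} is replaced by a quantity that vanishes at high density and changes sign at a critical coupling $G_*$. For $G_D<G_*$ we derive the absence of (i)--(iv), in the regimes specified below. For $G_D>G_*$, features (iii) and (iv) return.

\section*{Renormalization group consistent potential}
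We use the homogeneous mean-field potential of the minimal scheme \cite{GHB1,GHB3},
\begin{align}\label{eq:Omega}
\Omega={}&\Omega_L+2G_S\sum_f\phi_f^2-4K\phi_u\phi_d\phi_s+\sum_A\frac{\Delta_A^2}{4G_D}\nonumber\\
&-\frac1{2\pi^2}\lim_{\Lambda\to\infty}\Big[\int_0^\Lambda\! dp\,p^2\cA-\int_{\Lambda'}^\Lambda\! dp\,p^2\cA_{\rm vac}
-4\ln\frac{\Lambda}{\Lambda'}\sum_A\bar\mu_A^2\Delta_A^2\Big].
\end{align}
Here $\Omega_L$ describes free leptons, and $\cA_{\rm vac}$ is $\cA$ at vanishing temperature and chemical potentials. After removing the spin degeneracy,
\begin{equation}\label{eq:H}
\cA=T\tr\ln\Big(2\cosh\frac{H}{2T}\Big),\qquad
H=\begin{pmatrix}h&\Phi\\ \Phi&-h\end{pmatrix},\qquad h=p\sigma_3+\hat M\sigma_1-\hat\mu,
\end{equation}
with $\Phi_{\alpha a,\beta b}=\sum_A\varepsilon_{\alpha\beta A}\varepsilon_{abA}\Delta_A$ and $M_\alpha=m_\alpha-4G_S\phi_\alpha+2K\phi_\beta\phi_\gamma$. The labels $A=1,2,3$ denote $ds$, $us$ and $ud$ pairing. We write $y_A=\Delta_A^2$ and $S=\sum_Ay_A$.

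A quark $i=(\alpha,a)$ has chemical potential $\mu_i=\mu+Q_\alpha\mu_Q+\nu_a$, where $Q=(\frac23,-\frac13,-\frac13)$ and $\sum_a\nu_a=0$. Each gap couples two pairs $\{i,j\}$, both with mean chemical potential $\bar\mu_A=\mu-(Q_A\mu_Q+\nu_A)/2$. Neutrality is stationarity of $\Omega$ in $\mu_Q$ and $\nu_a$. The parameters are $\Lambda'=602.3$~MeV, $G_S\Lambda'^2=1.835$, $K\Lambda'^5=12.36$, $m_u=m_d=5.5$~MeV and $m_s=140.7$~MeV \cite{Ruester}, while $G_D$ is free.

In symmetric massless matter ($M_f=0$, $\mu_i=\mu$, no leptons), the gap and the critical temperature tend to $\Delta_\infty=2^{2/3}e^{-3/2}\Lambda'$ and $T_\infty=\frac2\pi e^{\gamma_E-3/2}\Lambda'\approx0.253\Lambda'$ as $\mu\to\infty$ \cite{GHB2}. The symbol $T_c$ always refers to this symmetric matter. Its Lambert-function expression in Ref.~\cite{GHB2} is equivalent to
\begin{equation}\label{eq:Tc}
2\mu^2\lambda=\frac{\pi^2}{4G_D}-\Lambda'^2+\frac{\pi^2T_c^2}{3},\qquad \lambda\equiv\ln\frac{T_\infty}{T_c}.
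\end{equation}
We also abbreviate $D=\mu^2+\pi^2T_c^2/3$.

\section*{Results}
\emph{Critical coupling.} Define
\begin{equation}\label{eq:Gstar}
G_*=\frac{\pi^2}{4(\Lambda'^2-\pi^2T_\infty^2/3)}=\frac{\pi^2}{4\Lambda'^2\,(1-\frac43e^{2\gamma_E-3})}\approx1.70\,G_S .
\end{equation}
Then Eq.~\eqref{eq:Tc} becomes
\begin{equation}\label{eq:sign}
2\mu^2\lambda+\frac{\pi^2T_\infty^2}{3}\big(1-e^{-2\lambda}\big)=\frac{\pi^2}{4}\Big(\frac1{G_D}-\frac1{G_*}\Big).
\end{equation}
The left side increases with $\lambda$ and vanishes at $\lambda=0$. Hence $\lambda$ has the sign of $G_*-G_D$, and $\lambda=O(\mu^{-2})$. Differentiation gives $d\ln T_c/d\ln\mu=2\mu^2\lambda/D$. So $T_c$ rises at every $\mu$ if $G_D<G_*$ and falls at every $\mu$ if $G_D>G_*$.

\medskip
\emph{Melting temperatures of neutral matter.} Let $M_l$ and $M_s$ be the dynamical light and strange masses of unpaired matter at $T=T_c$ and $\mu_i=\mu$. They are small in two limits:
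\begin{itemize}
\item[(A)] $\mu\to\infty$ with the physical current masses and $G_D$ in any compact subset of $(0,\infty)$. Then $M_f\simeq2\pi^2\phi_f^\infty/(3\mu^2)$, where $\phi^\infty_\alpha$ is the solution of $m_\alpha=4G_S\phi_\alpha-2K\phi_\beta\phi_\gamma$ near $m_\alpha/(4G_S)$.
\item[(B)] $m_s\to0$ at fixed $m_u/m_s$, fixed $G_D<G_*$, and any fixed $\mu$ with $Z\equiv1+6G_S(D-\Lambda'^2)/\pi^2>0$, which includes all $\mu>200$~MeV. Then $M_f\simeq m_f/Z$.
\end{itemize}
We follow the locally stable solution of all gap and neutrality equations that emerges continuously from unpaired matter on cooling. Let $\delta=M_s^2-M_l^2$ and $X=2D+\pi^2\chi_L$, where $\chi_L\ge0$ is the lepton charge susceptibility at $T_c$, and set
\begin{gather}
\epsilon=\big(\lambda+\tfrac12\big)M_s(M_s-M_l),\qquad \eta=\frac{\lambda\mu^2\delta}{X},\nonumber\\
b=\frac{7\zeta(3)\mu^2}{8\pi^2T_c^2}+\frac\lambda2+\frac14,\qquad c_C=\frac{4\mu^2\lambda^2}{3D},\qquad c_Q=\frac{4\mu^2\lambda^2}{X},\qquad B=b+c_C .\label{eq:coeff}
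\end{gather}
For fixed $G_D<G_*$, in both limits, there are three second-order transitions with $T_{us}<T_{ds}<T_{ud}$. The melting sequence is therefore $\mathrm{CFL}\to\mathrm{dSC}\to\mathrm{2SC}$, and
\begin{align}
2D\ln\frac{T_c}{T_{ud}}&=\big(\lambda+\tfrac12\big)M_l^2+\frac\eta3+O(M_s^4),\label{eq:Tud}\\
2D\ln\frac{T_{ud}}{T_{ds}}&=(\epsilon-\eta)\,\frac{18b+6c_C+c_Q}{9B+3c_Q}+O(M_s^4),\label{eq:Tds}\\
2D\ln\frac{T_c}{T_{us}}&=\big(\lambda+\tfrac12\big)M_l^2+\frac{2\epsilon}3+4b\,\frac{(B+c_Q)\epsilon+B\eta}{B(3B+2c_Q)}+O(M_s^4).\label{eq:Tus}
\end{align}
Error terms are written in units $\Lambda'=1$, and their constants stay bounded in limit (A). No expansion in $T_c/\mu$ or $G_D$ has been made.

As a check, take $M_l=0$ and $1\ll\lambda\ll\mu/T_c$. The three shifts from $T_c$ then have the ratio $1:7:16$ found in Ref.~\cite{Iida}, so that the dSC window is $3/2$ times as wide as the 2SC window. The high-density limit of the model is the opposite regime, $\lambda\to0$, where
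\begin{equation}\label{eq:widths}
\frac{T_{ud}-T_{ds}}{T_c}\simeq\frac{M_s(M_s-M_l)}{2\mu^2}\propto\mu^{-6},\qquad
\frac{T_{ds}-T_{us}}{T_c}\simeq\frac{3\lambda\delta}{4\mu^2}\propto\mu^{-8}.
\end{equation}
The $O(M_s^4)$ errors contribute only $O(\mu^{-10})$ to these widths.

\medskip
\emph{dSC or uSC.} In limit (A), uniformly in $G_D$, the intermediate phase is dSC if
\begin{equation}\label{eq:new}
M_s^2-M_l^2<\frac{64\pi^2}{21\zeta(3)}\,T_c^2\,\ln\frac{T_\infty}{T_c}\;\big[1+O(\mu^{-1})\big],
\end{equation}
and uSC if the inequality is reversed. The left side is positive and falls like $\mu^{-4}$. The right side has the sign of $G_*-G_D$ and, unless it vanishes, falls like $\mu^{-2}$. Thus \emph{at all sufficiently high densities, the CFL phase melts through dSC if $G_D<G_*$ and through uSC if $G_D\ge G_*$}. For $G_D$ just below $G_*$, Eqs.~\eqref{eq:sign} and \eqref{eq:new} give a doubly critical point that moves to infinity as
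\begin{equation}\label{eq:DCP}
\mu_{\rm DCP}^2\simeq\frac{7\zeta(3)}{6T_\infty^2}\,\frac{(\phi_s^\infty)^2-(\phi_u^\infty)^2}{1/G_D-1/G_*},\qquad G_D\uparrow G_* .
\end{equation}

Compared with Eq.~\eqref{eq:old}, $\ln(\mu/T_c)$ is replaced by $2\lambda$. There is no conflict with the numerical phase diagrams of Ref.~\cite{GHB3}, which have $G_D\le G_S$. At the doubly critical point found there ($G_D=0.6\,G_S$, $\mu\approx481$~MeV), Eq.~\eqref{eq:Tc} gives $2\lambda\approx2.0$ and $\ln(\mu/T_c)\approx2.1$. That point lies outside limit (A), but the two criteria happen to be almost equal there.

\medskip
\emph{Ground state and speed of sound.} For symmetric massless matter we assume
\begin{equation}\label{eq:wedge}
\mu\ge4T_c,\qquad T_c\le\tfrac27\Lambda' .
\end{equation}
This holds for every $\mu>0$ if $G_D\le G_S$, for $\mu\ge4T_\infty$ if $G_D\le G_*$, and at large $\mu$ for any coupling. For $T<T_c$, the global minimum of $\Omega$ over all antitriplet gap matrices is then unique up to symmetry and has equal gaps $\bar\Delta$. This was an ansatz in Ref.~\cite{GHB2}. The gap decreases continuously to zero at $T_c$, and the minimum is unpaired for all $T\ge T_c$.

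If also $G_D<G_*$, the $T=0$ gap increases strictly with $\mu$, and the isentropic speed of sound obeys $0<c_s^2<1$ at every $T<T_c$. At $T=0$ it is exactly
\begin{equation}\label{eq:cs}
c_s^2=\frac{\mu^2+2\bar\Delta^2(1+L)}{3\mu^2+2\bar\Delta^2(1+L)+4\bar\Delta^2L^2/(1+\beta)}
<\frac{\mu^2+2\Delta_\infty^2}{3\mu^2+2\Delta_\infty^2},
\end{equation}
where $L=\ln(\Delta_\infty^2/\bar\Delta^2)>0$, $\beta=\bar\Delta^2|V'(\bar\Delta^2)|/\mu^2$, and $V$ is the elementary function in Eq.~\eqref{eq:gap}. The high-density formula of Ref.~\cite{GHB2} is the case $L\to0$.

\section*{Analytic studies}
We treat symmetric massless matter first, since it supplies the coefficient $b$, and then turn to neutral matter.

\medskip
\emph{The massless potential.} Let $x_1,\dots,x_9$ be the eigenvalues of $\Phi^2$. The positive eigenvalues of $H$ are $\sqrt{(p\mp\mu)^2+x_j}$. With $\omega_n=(2n+1)\pi T$, define
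\[
\cK(w)=\frac{\tanh(\sqrt w/2T)}{\sqrt w}=2T\sum_{n\in\mathbb Z}\frac1{\omega_n^2+w},\qquad \cN(w)=\frac1{\sqrt w}-\cK(w).
\]
For one eigenvalue $x$, the $x$-derivative of the first integral in Eq.~\eqref{eq:Omega} is
\[
\frac12\int_{-\Lambda-\mu}^{\Lambda-\mu}\!d\xi\,(\xi+\mu)^2\cK(\xi^2+x)=\int_0^\Lambda\! d\xi\,(\mu^2+\xi^2)\cK(\xi^2+x)-\frac32\mu^2+o(1).
\]
The term $-\frac32\mu^2$ comes from the shifted end points. We integrate from the free gas at $x=0$ and use $\sum_jx_j=4S$. This gives $\Omega=\sum_jF(x_j)$, where $E=\sqrt{\xi^2+x}$ and
\begin{align}\label{eq:F}
F(x)={}&\frac{x}{16G_D}-\frac1{\pi^2}\int_0^{\Lambda'}\!d\xi\,\xi^2E-\frac{\mu^4}{12\pi^2}-\frac{\mu^2x}{4\pi^2}\Big(\ln\frac{4\Lambda'^2}{x}-2\Big)\nonumber\\
&-\frac{2T}{\pi^2}\int_0^\infty\! d\xi\,(\mu^2+\xi^2)\ln\big(1+e^{-E/T}\big).
\end{align}
For $k=1,2$ it follows that
\begin{equation}\label{eq:Fk}
2\pi^2(-1)^{k+1}F^{(k+1)}=\int_0^\infty\! d\xi\,\big[\mu^2+\xi^2\theta(\Lambda'-\xi)\big](-1)^k\cK^{(k)}(E^2)-\int_{\Lambda'}^\infty\! d\xi\,\xi^2(-1)^k\cN^{(k)}(E^2).
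\end{equation}

We claim that $F''>0$ and $F'''<0$ whenever $\mu\ge4T$ and $T\le\frac27\Lambda'$. The first integrand is positive by the Matsubara representation, and $\cN=0$ at $T=0$. For $T>0$, put $z=E/T$ and expand the Fermi function. Then $\cN^{(k)}$ and $\cK^{(k)}$ equal $(w^{-1/2})^{(k)}$ times $r_k$ and $1-r_k$, respectively, where
\[
r_k=2\sum_{m\ge1}(-1)^{m+1}q_k(mz),\qquad q_1(z)=(1+z)e^{-z},\qquad q_2(z)=\big(1+z+\tfrac13z^2\big)e^{-z}.
\]
Both $q_k$ decrease, so $0\le r_k\le2q_2(z)$. For $\xi\ge\Lambda'$ we have $z\ge\frac72$. On this range $2q_2(z)(16+z^2)$ decreases, starting from a value below $15$. Hence $z^2r_k<16(1-r_k)$, and so $\xi^2r_k<\mu^2(1-r_k)$. The first integrand in Eq.~\eqref{eq:Fk} thus dominates the second pointwise, which proves the claim.

\medskip
\emph{The global minimum.} The preference for CFL pairing is known in GL theory and at weak coupling \cite{IidaBaym,Hong}. Here we obtain it from the two signs just established, by a standard interpolation bound. Unitary color and flavor rotations bring any antitriplet gap matrix to the diagonal form used above, with $\Delta_A\ge0$. The eigenvalues of $\Phi$ are $\pm\Delta_A$ and the roots of $d^3-Sd-2\Delta_1\Delta_2\Delta_3$. These roots have sum $0$ and sum of squares $2S$. With $\bar x=S/3$ it follows that
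\[
0\le x_j\le4\bar x,\qquad \sum_jx_j=12\bar x,\qquad \sum_jx_j^2=24\bar x^2+2\sum_A(y_A-\bar x)^2 .
\]
Equal gaps give $\bar x$ eight times and $4\bar x$ once.

For $\bar x>0$, let $q$ be the quadratic polynomial that matches $F$ and $F'$ at $\bar x$ and matches $F$ at $4\bar x$. Since $F''>0$, we have $q''>0$. On $[0,4\bar x]$ the interpolation remainder is $F(x)-q(x)=\frac16F'''(\tilde x)(x-\bar x)^2(x-4\bar x)\ge0$, with $\tilde x$ an intermediate point. Therefore
\begin{equation}
\Omega\ge\sum_jq(x_j)=8F(\bar x)+F(4\bar x)+q''\sum_A(y_A-\bar x)^2 .
\end{equation}
At fixed $S$, equal gaps are thus the unique minimum.

The function $8F(x)+F(4x)$ is strictly convex and grows at large $x$. By Eq.~\eqref{eq:F} its slope increases with $T$, and at $x=0$ the slope vanishes at $T_c$. Its minimizer $\bar\Delta^2$ is therefore unique and decreases continuously to zero at $T_c$. For $T\ge T_c$ and $x>0$ we have $F'(x;T)\ge F'(x;T_c)>0$, so the minimum is unpaired.

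To verify Eq.~\eqref{eq:wedge} for $G_D\le G_S$, note that then $\pi^2/(4G_D)-\Lambda'^2>5.38\,T_\infty^2$. Equation~\eqref{eq:Tc} and the tangent bound $e^{2\lambda}\ge3(2\lambda+1-\ln3)$ give $2\lambda\mu^2/T_c^2>5.38\,e^{2\lambda}+\pi^2/3>32\lambda$, as required.

\medskip
\emph{Gap and speed of sound.} At $T=0$, with $x=\bar\Delta^2$, Eq.~\eqref{eq:F} reproduces the gap equation of Ref.~\cite{GHB2},
\begin{equation}\label{eq:gap}
\mu^2L+V(x)=\frac{\pi^2}{4G_D},\qquad V(x)=\frac23\int_0^{\Lambda'}\!d\xi\,\Big(\frac{2\xi^2}{\sqrt{\xi^2+x}}+\frac{\xi^2}{\sqrt{\xi^2+4x}}\Big).
\end{equation}
The left side decreases with $x$. Moreover $V(\Delta_\infty^2)\approx0.777\Lambda'^2$ is smaller than $\pi^2/(4G_*)\approx0.789\Lambda'^2$. So $G_D<G_*$ implies $L>0$ and $dx/d\ln\mu=2xL/(1+\beta)>0$. The density is $n=3\mu[\mu^2+2x(1+L)]/\pi^2$, and $c_s^2=d\ln\mu/d\ln n$ gives Eq.~\eqref{eq:cs}. The upper bound follows from $x(1+L)<\Delta_\infty^2$.

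For $0<T<T_c$, let $P''$ be the Hessian of the pressure in $(\mu,T)$. Put $v=(n,s)$, $N=\mu n$ and $\Sigma=Ts$. Then $c_s^2=v^{\sf T}(P'')^{-1}v/(N+\Sigma)$, so it suffices to show that $(N+\Sigma)P''-vv^{\sf T}$ is positive definite. Since the pressure is a maximum over $x$, $P''$ is bounded below by the Hessian of the pressure $\tilde P$ at fixed $x$.

By Eq.~\eqref{eq:F}, $\tilde P=3\mu^4/(4\pi^2)+\mu^2a(T)+a_0(T)$, and $a\ge0$ because $x<\Delta_\infty^2$. The entropy density satisfies
\[
\frac sT=\frac2{\pi^2}\sum_j\int_0^\infty\! dz\,(\mu^2+T^2z^2)\,s_1\Big(\sqrt{z^2+x_j/T^2}\Big),
\]
where $s_1$, the entropy of one fermionic level, is positive and decreasing. Thus $s/T$ increases with $T$ at fixed $x$. Also $0\le\mu^2a'\le s$, and $a'$ is at most its free-gas value $3T$. With $C=6\mu^4/\pi^2$ and $Y=\mu T\tilde P_{\mu T}$ we obtain
\[
\mu^2\tilde P_{\mu\mu}=N+C,\qquad T^2\tilde P_{TT}\ge\Sigma,\qquad 0\le Y\le\min(2\Sigma,\,6\mu^2T^2),\qquad N\ge\frac{3\mu^4}{\pi^2}.
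\]
On the vector $(\mu z_1,T(z_1+z_2))$, the quadratic form in question is therefore at least
\[
N\Sigma z_2^2+(N+\Sigma)\big[(C+2Y)z_1^2+2Yz_1z_2\big].
\]
This is positive definite if $C+2Y>Y^2/N+Y^2/\Sigma$. Now $Y^2/\Sigma\le2Y$, and $Y^2/N\le12\pi^2T^4<C$ for $\mu\ge4T$. This proves $0<c_s^2<1$.

\medskip
\emph{The pair susceptibility with masses.} For general $M_f$ and $\mu_i$, write $\Omega=\Omega_0+\sum_A\alpha_Ay_A+R$, where $R$ is at least quartic in the gaps. With $G_\pm=(i\omega_n\mp h)^{-1}$,
\begin{equation}\label{eq:series}
\cA=\cA|_{\Phi=0}-T\sum_n\sum_{k\ge1}\frac1k\tr(G_+\Phi G_-\Phi)^k .
\end{equation}
Let $\kappa_i^\pm=\sqrt{(\omega_n\pm i\mu_i)^2+M_i^2}$, with positive real part, and $P_i^\pm=p^2+(\kappa_i^\pm)^2$. In the term $k=1$, each ordered pair $(i,j)$ contributes $\Phi_{ij}^2\,T\sum_n$ of
\[
\frac{2[p^2+(\omega_n-i\mu_i)(\omega_n+i\mu_j)+M_iM_j]}{P_i^-P_j^+}=\frac1{P_i^-}+\frac1{P_j^+}+\frac{4\bar\mu_A^2-(M_i-M_j)^2}{P_i^-P_j^+}.
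\]
This is the decomposition into tadpoles and a bubble familiar from NJL meson propagators \cite{Klevansky}. At $M_i=\mu_i=0$, partial integration gives the subtracted bubble,
\begin{equation}\label{eq:J0}
\cJ_0\equiv\lim_{\Lambda\to\infty}\Big[-2\int_0^\Lambda\!dp\,p^2\cK'(p^2)-\ln\frac\Lambda{\Lambda'}\Big]=\ln\frac{T_\infty}T+\frac12 .
\end{equation}
The difference between the general bubble and this one converges absolutely. It is evaluated with $\int_0^\infty dp\,p^2/(P_i^-P_j^+)=\pi/[2(\kappa_i^-+\kappa_j^+)]$. Including the subtractions in Eq.~\eqref{eq:Omega}, we find the exact result
\begin{equation}\label{eq:alpha}
\pi^2\alpha_A=\frac{\pi^2}{4G_D}-\sum_{\{i,j\}}\Big[\frac{\cI_i+\cI_j}2+\bar\mu_A^2\cJ_{ij}-\frac{(M_i-M_j)^2}{4}\big(\cJ_{ij}+U_{ij}\big)\Big].
\end{equation}
The sum runs over the two pairs coupled by $\Delta_A$. With $E_i=\sqrt{p^2+M_i^2}$ and the Fermi function $n_F$,
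\begin{align*}
\cI_i&=\int_0^{\Lambda'}\!dp\,\frac{p^2}{E_i}-\int_0^\infty\! dp\,\frac{p^2}{E_i}\big[n_F(E_i-\mu_i)+n_F(E_i+\mu_i)\big],\\
\cJ_{ij}&=\cJ_0+2\pi T\sum_n\Big(\frac1{\kappa_i^-+\kappa_j^+}-\frac1{2|\omega_n|}\Big),\qquad
U_{ij}=\int_{\Lambda'}^\infty\! dp\,\Big(\frac1p-\frac{2p^2}{E_iE_j(E_i+E_j)}\Big).
\end{align*}
The condition $\alpha_A=0$ locates the pairing instability of unpaired matter for arbitrary masses and chemical potentials. It reduces to Eq.~\eqref{eq:Tc} in the symmetric massless case.

\medskip
\emph{Expansion with error bounds.} Write $M$ for the reference mass $M_s$, and $t=\ln(T/T_c)$. We work on the domain
\begin{equation}\label{eq:domain}
t,\;y_A=O(M^2/\mu^2),\qquad \mu_i-\mu=O(M^2/\mu),\qquad \Delta M_f=O(M^3/\mu^2),
\end{equation}
where $\Delta M_f$ is the deviation of a mass from its reference value. The estimates below also hold for complex values of these variables. By Cauchy's formula they may therefore be differentiated on these scales. In limit (B), powers of $\mu$ in the errors play no role.

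The mass derivative of a tadpole is a bubble with two equal $\kappa$. This gives
\[
\cI_i=\frac12\Big(\Lambda'^2-\mu_i^2-\frac{\pi^2T^2}3\Big)-\frac{M_i^2}2(\cJ_0-\ell_i)+\dots,\qquad
\ell_i=2\pi T\sum_{\omega_n>0}\frac{\mu_i^2}{\omega_n(\omega_n^2+\mu_i^2)}=O(\ln\mu).
\]
The omitted terms are an $O(M^4)$ vacuum term, which depends only on $M_i$, and $O(M^4T\sum_n|\kappa_i^\pm|^{-3})=O(M^4/\mu^2)$.

In $\cJ_{ij}$, for $\omega_n>0$, write $\kappa_i^-+\kappa_j^+=2\omega_n+\rho_n$. With $p_i=\mu_i-M_i^2/(2\mu)$,
\[
\rho_n=-i(\mu_i-\mu_j)+\frac{M_i^2}{2(\omega_n-i\mu_i)}+\frac{M_j^2}{2(\omega_n+i\mu_j)}+O\Big(\frac{M^4}{\mu^3}\Big)
=-i(p_i-p_j)+O\Big(\frac{M^2\omega_n}{\mu^2}\Big).
\]
The first form shows that $\rho_n=O(M^2/\mu)$ uniformly in $n$. Negative frequencies give the same expressions with the chemical potentials reversed. We expand in $\rho_n$, using the first form at first order and the second form at second order:
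\[
\cJ_{ij}=\cJ_0-\frac{M_i^2\ell_i}{4\mu_i^2}-\frac{M_j^2\ell_j}{4\mu_j^2}-\frac{7\zeta(3)}{16\pi^2T^2}(p_i-p_j)^2+O\Big(\frac{M^4}{\mu^3}\Big).
\]
In Eq.~\eqref{eq:alpha}, the terms $M_i^2\ell_i$ cancel between tadpole and bubble up to $O(M^4\mu^{-2}\ln\mu)$. No $\ln\mu$ survives at order $M^2$, and we obtain
\begin{align}\label{eq:alphaexp}
\pi^2\alpha_A={}&2Dt+\big(\lambda+\tfrac12\big)\big(M_i^2+M_j^2-M_iM_j\big)+2\mu\lambda(Q_A\mu_Q+\nu_A)\nonumber\\
&+\frac{7\zeta(3)\mu^2}{16\pi^2T_c^2}\sum_{\{i,j\}}(p_i-p_j)^2+r(M_i,M_j)+O(M^4/\mu).
\end{align}
Here $r=O(M^4)$ collects the vacuum terms from $\cI$ and $U$ and depends only on the two masses.

Next we bound $R$. Let $\Delta_A$, $M_f$, $\mu_i-\mu$ and $t$ range over small complex discs whose radii do not depend on $\mu$. There $\|G_\pm\|^2=O(1/[|\omega_n|^2+(p-\mu)^2])$. The terms $k\ge2$ of Eq.~\eqref{eq:series} therefore converge and contribute $O(\mu^2)$ from $p<2\mu+\Lambda'$. The vacuum subtraction on this range contributes $O(\ln\mu)$.

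At larger $p$, thermal terms are exponentially small. The $T=0$ part of $\cA$ is $p$ times an analytic function of $(\mu_i,M_f,\Delta_A)/p$. After the vacuum subtraction, its part of fourth and higher order in the gaps is $O(\mu/p^4)$, which contributes $O(1)$. Hence $R/\mu^2$ is analytic and uniformly bounded on these discs.

Flavor phase rotations show that $R$ is even in each $\Delta_A$. Conjugating $H$ by $\sigma_3$ shows that it is even under $\hat M\to-\hat M$. Equations~\eqref{eq:Fk} and \eqref{eq:J0} give $2\pi^2F''(0)=b$ at $T_c$, so the quartic term of $\pi^2R$ at the symmetric point is $\frac b2(S^2+\sum_Ay_A^2)$. On the domain \eqref{eq:domain}, Taylor's theorem now yields
\begin{equation}\label{eq:R}
\pi^2\frac{\partial R}{\partial y_A}=b(S+y_A)+\sum_{A'}R_{AA'}\,y_{A'}+O(M^4/\mu).
\end{equation}
Here $R_{AA'}=O(\mu^2M^2)$ is the mass correction to the quartic term at $\mu_i=\mu$, $t=0$ and the reference masses.

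\medskip
\emph{Masses and neutrality.} The condensate $\phi_f$ is the $M_f$-derivative of the loop term. In unpaired matter it equals $-M_f\sum_a\cI_{fa}/\pi^2\simeq3M_f(D-\Lambda'^2)/(2\pi^2)$, which gives the reference masses quoted in (A) and (B). By the expansions above, its change on the domain \eqref{eq:domain} is $3(D-\Lambda'^2)\Delta M_f/(2\pi^2)+O(M^3)$.

The linearized mass equations have an inverse of size $O(\mu^{-2})$. In (B) this follows from $Z>0$. In (A) it follows because the matrix $\partial M_\alpha/\partial\phi_\beta$ is diagonally dominant, with off-diagonal entries of relative size at most about $Km_s/(8G_S^2)\approx0.11$. The implicit function theorem thus gives a unique solution with $\Delta M_f=O(M^3/\mu^2)$, as assumed in Eq.~\eqref{eq:domain}.

To leading order, the part of $\pi^2\Omega$ that depends on $\mu_Q$ and $\nu_a$ is
\[
-\frac X2\mu_Q^2-\frac{3D}2\sum_a\nu_a^2-\frac{\mu\,\delta}2\mu_Q+2\mu\lambda\sum_A(Q_A\mu_Q+\nu_A)y_A .
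\]
The first three terms come from the free Fermi gases and the last from Eq.~\eqref{eq:alphaexp}. The omitted terms change the neutrality equations by $O(M^4/\mu)$. Up to $O(M^4/\mu^3)$, their solution is therefore
\begin{equation}\label{eq:neutral}
\mu_Q=\frac{\mu}{X}\Big(-\frac\delta2+2\lambda\,Q\cdot y\Big),\qquad \nu_A=\frac{2\mu\lambda}{3D}\Big(y_A-\frac S3\Big).
\end{equation}

\medskip
\emph{The melting sequence.} Combining Eqs.~\eqref{eq:alphaexp}--\eqref{eq:neutral}, the derivatives $g_A=\pi^2\partial\Omega/\partial y_A$ become
\begin{align}\label{eq:g}
g_A={}&2Dt+\big(\lambda+\tfrac12\big)M_l^2+\epsilon_A-\eta Q_A\nonumber\\
&+b(S+y_A)+c_C\Big(y_A-\frac S3\Big)+c_QQ_A\,Q\cdot y+O(M^4),
\end{align}
with $\epsilon_1=\epsilon_2=\epsilon$ and $\epsilon_3=0$. The matrix $\partial g_A/\partial y_{A'}$ is at least $b-O(\mu^2M^2)>0$, so the reduced potential is strictly convex in $y$. Its unique minimum obeys $y_A\ge0$, $g_A\ge0$ and $y_Ag_A=0$, and it depends continuously on $t$. Each transition point solves a nondegenerate linear system with $O(M^4)$ errors, which shift $t$ by $O(M^4/\mu^2)$.

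In both limits, $\epsilon$ and $\epsilon-\eta$ are positive and of order $M^2$. This follows from $X\ge2\mu^2$ in (B) and from $\lambda\to0$ in (A). On cooling, $g_3$ therefore vanishes first, which gives Eq.~\eqref{eq:Tud}. In the resulting 2SC phase, up to $O(M^4)$,
\begin{gather*}
2D\ln\frac{T_{ud}}T=\Big(2b+\frac{2c_C}3+\frac{c_Q}9\Big)y_3,\qquad
g_1=\epsilon-\eta-\Big(B+\frac{c_Q}3\Big)y_3,\qquad g_2-g_1=\eta+\frac{c_Q}3y_3 .
\end{gather*}
For fixed $G_D<G_*$ we have $\eta>0$ and $\eta/M^4\to\infty$ in both limits. So $g_1$ vanishes next, which gives Eq.~\eqref{eq:Tds} and a dSC phase.

In that phase the linear equations $g_1=g_3=0$ imply $(3B+c_Q)\,dy_3=(3B+2c_Q)\,dy_1$ and
\[
-2D\frac{dt}{dy_1}=b-\frac{c_C}3-\frac{2c_Q}9+\Big(2b+\frac{2c_C}3+\frac{c_Q}9\Big)\frac{dy_3}{dy_1}\ge3b,
\]
where we used $c_Q\le\frac32c_C$. Both gaps thus grow on cooling, and $g_2=\epsilon-By_3$ reaches zero at
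\[
y_3=\frac\epsilon B,\qquad y_1=\frac{3\eta+c_Q\epsilon/B}{3B+2c_Q}.
\]
Inserting these values into $\sum_Ag_A=6Dt+3(\lambda+\frac12)M_l^2+2\epsilon+4bS=0$ gives Eq.~\eqref{eq:Tus}. Below this temperature all three $y_A$ grow, at the common leading rate $-dy_A/dt=D/(2b)$.

Finally, consider limit (A) for general $G_D$, where the $M^4$ terms in $g_2-g_1$ must be kept. The reference masses are invariant under the exchange $u\leftrightarrow d$, $r\leftrightarrow g$, which interchanges $A=1$ and $A=2$. Hence the terms $r(M_i,M_j)$ and $R_{AA'}$ drop out of $g_2-g_1$ in the 2SC phase, and only the Fermi-momentum mismatch in Eq.~\eqref{eq:alphaexp} remains. By Eq.~\eqref{eq:neutral}, $|p_i-p_j|$ equals $\delta/(2\mu)$ for $ds$ pairs and $\delta/(4\mu)$ for $us$ pairs, with relative errors $O(\mu^{-2})$. Throughout the 2SC window we therefore have
\begin{equation}
g_2-g_1=\frac\delta2\Big\{\lambda\big[1+O(\mu^{-2})\big]-\frac{21\zeta(3)\,\delta}{64\pi^2T_c^2}\big[1+O(\mu^{-1})\big]\Big\}.
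\end{equation}
If this is positive, $ds$ pairs condense next, and if it is negative, $us$ pairs do. In the second case the CFL phase follows as above with $1\leftrightarrow2$, since $c_C/b$ and $c_Q/b$ tend to zero. This proves Eq.~\eqref{eq:new}. Where the sign changes along the lower boundary of the 2SC phase, both condensates set in together, which gives Eq.~\eqref{eq:DCP}.

\medskip
In summary, the coupling $G_*$ decides both the slope of $T_c(\mu)$ and the high-density melting pattern of the minimal scheme. It lies inside the range $0.9\le G_D/G_S\le2$ scanned for hybrid stars in Ref.~\cite{Christian}, although that study includes a vector interaction, which we have not treated. Our melting results concern the continuous branch at small dynamical masses, with $\Lambda\to\infty$ taken first. They do not describe the first-order transitions found at lower density \cite{GHB3}, where $M_s$ is large.

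\end{document}
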